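\documentclass[a4paper,UKenglish]{lipics-v2019}

\usepackage{bm}
\usepackage{tikz}
\usetikzlibrary{arrows}
\nolinenumbers

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\nn}{\bm{n}}
\newcommand{\mm}{\bm{m}}
\newcommand{\zz}{\bm{z}}
\newcommand{\vzero}{\bm{0}}
\newcommand{\bovass}{\textsc{BoVASS}}
\newcommand{\bobr}{\textsc{BoBrVASS}}

\title{A Short Proof of EXPTIME-Completeness for Bounded Branching VASS}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\keywords{Branching VASS, reachability, countdown games}

\begin{document}

\maketitle

\begin{abstract}
We revisit reachability in branching VASS whose counters are capped by a number given in binary. In 2019 Mazowiecki and Pilipczuk showed that this problem is EXPTIME-complete in every dimension $d\geq 2$. Their lower bound passes through an auxiliary model with doubling and halving, and through several nested gadgets. We give a direct proof that uses one gadget, consisting of a branching step followed by a single loop on each branch. The gadget is correct because a number has only one expansion in a given base.
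\end{abstract}

\section{Introduction}
\label{sec:introduction}

Branching vector addition systems with states (branching VASS) are counter systems whose runs are trees: a process may fork, and its counter values are then shared out between the two children. They arise in linear logic~\cite{GGS04} and in the analysis of cryptographic protocols~\cite{VG05}. Their \emph{reachability problem} asks whether one given configuration can lead to another. In dimension~$1$ it is PTIME-complete for unary updates~\cite{GHLT16} and PSPACE-complete for binary updates~\cite{FLLMS17}. Decidability in dimension~$2$ was established in 2025~\cite{BHLS25}, and a recent preprint of Bizi\`ere, Leroux and Sutre extends it to all dimensions~\cite{BLS26}.

This paper concerns the \emph{bounded} variant, in which no counter may exceed a number written in binary in the input. Following~\cite{MP19}, we write \bobr{} for this model and \bovass{} for its restriction without branching. The latter is closely tied to timed automata~\cite{HOW12}, and Fearnley and Jurdzi\'nski showed that its reachability problem is PSPACE-complete already with one counter~\cite{FJ15}. Mazowiecki and Pilipczuk~\cite{MP19} proved that with branching and at least two counters the problem is EXPTIME-complete (see Table~\ref{table:complexity}).

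\begin{table}[ht]
\centering
\caption{Reachability in the bounded models. We reprove the bottom right entry.}
\label{table:complexity}
\begin{tabular}{c|c|c|}
 & $d=1$ & $d\geq 2$ \\ \hline
\bovass & PSPACE-complete~\cite{FJ15} & PSPACE-complete~\cite{FJ15} \\ \hline
\bobr & PSPACE-hard, in EXPTIME & EXPTIME-complete~\cite{MP19} \\ \hline
\end{tabular}
\end{table}

The obstacle in the lower bound is that branching \emph{divides} a counter value among the children, whereas simulating a game requires each child to get a \emph{copy}. The proof in~\cite{MP19}, the only one we know of, overcomes this in four steps.
\begin{enumerate}
\item It introduces one-counter systems with doubling and halving, and simulates them using two counters.
\item In that model it computes $x+Mx$ from $x$, for a power of two $M>x$, by guessing a number and verifying the guess with a range test and a chain of halvings.
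\item It splits $x+Mx$ into two copies of $x$, using another range test and another chain of halvings.
\item It uses the copies to simulate countdown games~\cite{JSL08}.
\end{enumerate}

\subparagraph*{Our contribution.}
We prove the same theorem with the first three steps replaced by one short lemma. The idea is to store the value $x$ \emph{permanently} as a number all of whose digits, in a large base, are equal to $x$. For instance, let the base be $10$ and the bound be $999$, and store $7$ as $777$. Split this number among three branches. The branches empty their shares in steps of $1$, $10$ and $100$, respectively, and each step adds $111$ to the other counter. The bound allows at most nine steps per branch, so the only possible split is $777=7+70+700$. Hence every branch makes seven steps and ends up holding $777$ again.

Thus one loop both reads a digit and rebuilds the encoding, and the bound does the range check. No auxiliary model or separate arithmetic gadget is needed. The only external result we use is the hardness of countdown games, which is also the starting point of~\cite{MP19}.

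Several ingredients are borrowed. The reduction from countdown games, the idea of copying $x$ by separating the digits of $x+Mx$, and the use of the bound to test for zero are all taken from~\cite{MP19}. Rescaling a number while moving it between two counters goes back to Minsky~\cite{Minsky67}, and is used in~\cite{MP19} as well. What we add is the repeated-digit invariant, which lets these ingredients merge into one loop.

\subparagraph*{Organisation.}
Section~\ref{sec:preliminaries} defines the model, states the theorem and gives the routine upper bound. Section~\ref{sec:hardness} proves the lower bound, and Section~\ref{sec:conclusion} comments on the scope of the argument.

\section{Preliminaries}
\label{sec:preliminaries}

\subparagraph*{Bounded branching VASS model.}
A $d$-\bobr{} is a tuple $\B=(Q,\Delta_1,\Delta_2,q_0,B)$. It consists of a finite set of states $Q$, a finite set of unary transitions $\Delta_1\subseteq Q\times\Z^d\times Q$, a set of branching transitions $\Delta_2\subseteq Q^3$, an initial state $q_0\in Q$, and a bound $B\in\N$. All numbers are written in binary. A \emph{configuration} $p(\nn)$ has a state $p\in Q$ and a vector $\nn\in\set{0,\ldots,B}^d$.

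A \emph{partial run} is a finite tree labelled with configurations, in which every internal node $p(\nn)$ has either
\begin{itemize}
\item one child $q(\nn+\zz)$, where $(p,\zz,q)\in\Delta_1$; or
\item two children $q(\mm)$ and $q'(\mm')$, where $(p,q,q')\in\Delta_2$ and $\nn=\mm+\mm'$.
\end{itemize}
It is a \emph{run} if all its leaves are labelled $q_0(\vzero)$. We call a configuration \emph{accepted} if it labels the root of some run.

For $k\geq 2$, we use a $k$-ary branching transition $(p,p_0,\ldots,p_{k-1})$ as shorthand for a chain of $k-1$ binary ones through $k-2$ fresh states. It splits the vector at $p$ into $k$ arbitrary nonnegative summands. The vectors at the fresh states are partial sums of these, so they respect the bound.

\subparagraph*{The reachability problem.}
We write $p(\nn)\to^* q(\mm)$ if some partial run has root $p(\nn)$, one leaf $q(\mm)$, and all its other leaves labelled $q_0(\vzero)$. The reachability problem is to decide this, given $\B$ and the two configurations. In particular, $p(\nn)$ is accepted if and only if $p(\nn)\to^* q_0(\vzero)$.

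\begin{theorem}[Mazowiecki and Pilipczuk~\cite{MP19}]
\label{theorem:main}
Reachability in $d$-\bobr{} is EXPTIME-complete for every $d\geq 2$.
\end{theorem}

The upper bound is by saturation. First compute the set $A$ of accepted configurations: start with $q_0(\vzero)$, and add a configuration whenever some transition gives it children that all lie in $A$. Then compute the set $C$ of configurations that reach $q(\mm)$: start with $q(\mm)$, and add a configuration whenever some transition gives it one child in $C$ and the other child, if there is one, in $A$. There are $|Q|(B+1)^d$ configurations, so both computations take exponential time.

It suffices to prove the lower bound for $d=2$, because further counters can be left at zero.

\section{Exptime-hardness}
\label{sec:hardness}

We first present the gadget, and then recall countdown games and give the reduction. For integers $M,k\geq 2$ put
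\[
R=1+M+\cdots+M^{k-1}
\qquad\text{and}\qquad
B=R(M-1).
\]
A value $x\in\set{0,\ldots,M-1}$ will be stored as $Rx$, whose $k$ digits in base $M$ all equal $x$.

The \emph{copying gadget} with entry $g$ and exits $t_0,\ldots,t_{k-1}$ (not necessarily distinct) has fresh states $g,\ell_0,\ldots,\ell_{k-1}$ and the following transitions, shown in Figure~\ref{figure:gadget}:
\begin{itemize}
\item the branching transition $(g,\ell_0,\ldots,\ell_{k-1})$;
\item for each $i$, the loop $(\ell_i,(-M^i,R),\ell_i)$ and the exit transition $(\ell_i,(B,0),t_i)$.
\end{itemize}
No other transitions leave the fresh states, and none of these states is initial.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\node (g) at (0,0) {$g$};
\coordinate (b) at (1.2,0);
\node (l0) at (4,1.6) {$\ell_0$};
\node (l1) at (4,0) {$\ell_1$};
\node (l2) at (4,-1.6) {$\ell_2$};
\node (t0) at (7.5,1.6) {$t_0$};
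\node (t1) at (7.5,0) {$t_1$};
\node (t2) at (7.5,-1.6) {$t_2$};
\draw (g) -- (b);
\fill (b) circle (2pt);
\path[->]
(b) edge (l0)
(b) edge (l1)
(b) edge (l2)
(l0) edge[loop above] node {\footnotesize $(-1,R)$} (l0)
(l1) edge[loop above] node {\footnotesize $(-M,R)$} (l1)
(l2) edge[loop above] node {\footnotesize $(-M^2,R)$} (l2)
(l0) edge node[above] {\footnotesize $(B,0)$} (t0)
(l1) edge node[above] {\footnotesize $(B,0)$} (t1)
(l2) edge node[above] {\footnotesize $(B,0)$} (t2);
\end{tikzpicture}
\caption{The copying gadget for $k=3$. The dot marks the branching transition.}
\label{figure:gadget}
\end{figure}

\begin{lemma}
\label{lemma:copy}
Suppose a $2$-\bobr{} with bound $B$ contains the copying gadget, and let $0\leq x<M$. Then $g(Rx,0)$ is accepted if and only if $t_i(B,Rx)$ is accepted for every $i$.
\end{lemma}

\begin{proof}
A run from $g(Rx,0)$ first branches into configurations $\ell_i(a_i,0)$ with $\sum_i a_i=Rx$. Branch $i$ then takes its loop some number $y_i$ of times and exits to
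\[
t_i(a_i-M^iy_i+B,\ Ry_i).
\]
The first counter is at least $0$ before the exit and at most $B$ after it, so $a_i=M^iy_i$. The second counter is at most $B=R(M-1)$, so $y_i\leq M-1$. Therefore the two sides of
\[
\sum_{i=0}^{k-1} y_iM^i \;=\; \sum_{i=0}^{k-1} xM^i
\]
are base-$M$ expansions of the same number, and $y_i=x$ for every $i$. So the run contains every $t_i(B,Rx)$, and these configurations are accepted.

Conversely, choose $a_i=M^ix$ and take each loop $x$ times. Branch $i$ passes through $\ell_i(M^i(x-j),Rj)$ for $j=0,\ldots,x$. These vectors respect the bound, since $M^ix\leq Rx\leq B$. The branch then exits to $t_i(B,Rx)$, where we attach a run.
\end{proof}

A \emph{countdown game} has a finite set of nodes $S$ and a finite set of weighted edges $T\subseteq S\times(\N\setminus\set{0})\times S$. Its positions are pairs $s(x)$ with $s\in S$ and $x\in\N$. Call $(s,w)$ a \emph{move} if the set $T(s,w)=\set{s' \mid (s,w,s')\in T}$ is nonempty. At a position $s(x)$ with $x=0$, the first player has won. If $x>0$, she must pick a move $(s,w)$ with $w\leq x$, and she loses if there is none. Her opponent then picks $s'\in T(s,w)$, and play continues from $s'(x-w)$. Thus the positions \emph{winning} for the first player are described by the following recursion:
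\begin{itemize}
\item every position $s(0)$ is winning;
\item for $x>0$, the position $s(x)$ is winning if and only if there is a move $(s,w)$ with $w\leq x$ such that $s'(x-w)$ is winning for all $s'\in T(s,w)$.
\end{itemize}
Jurdzi\'nski, Sproston and Laroussinie proved that deciding whether a given position of a given countdown game is winning is EXPTIME-complete, when all numbers are written in binary~\cite[Theorem~4.5]{JSL08}. Another proof is given in~\cite{JOS23}.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
It remains to prove hardness for $d=2$. Given a game $(S,T)$ and a position $s_*(c)$, take $M=c+2$ and $k=|S|+1$, and define $R$ and $B$ as above. We build a $2$-\bobr{} $\B$ with bound $B$. The gadget moves the stored value to the other counter, so $\B$ will consist of two halves that differ by exchanging the counters.

Start with an initial state $q_0$ and two states $s,\bar s$ for every $s\in S$. The first half of $\B$ is defined as follows.
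\begin{itemize}
\item For every $s\in S$, add the transition $(s,(0,-B),q_0)$.
\item For every move $(s,w)$, list the elements of $T(s,w)$ as $s_0,\ldots,s_{k-1}$, with repetitions. Add a copying gadget with entry $g_{s,w}$ and exits $\bar s_0,\ldots,\bar s_{k-1}$, and add the transition $(s,(-Rw,-B),g_{s,w})$.
\end{itemize}
The second half is the mirror image of the first. Give every fresh gadget state $p$ a twin $\bar p$, and set $\bar{\bar p}=p$ for all states and $\bar q_0=q_0$. For each transition of the first half, add the transition obtained by barring all its states and, if it is unary, swapping the two entries of its vector. Mirroring maps runs to runs, so
\begin{equation}
\label{eq:mirror}
p(a,b)\text{ is accepted}\quad\Longleftrightarrow\quad \bar p(b,a)\text{ is accepted}.
\end{equation}
The system has $O(|S|+k|T|)$ states and transitions. Since $R\leq B<M^k$, its numbers have polynomially many bits, and it can be built in polynomial time.

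We show by induction on $x\in\set{0,\ldots,c}$ that, for all $s\in S$,
\[
s(Rx,B)\text{ is accepted}\quad\Longleftrightarrow\quad s(x)\text{ is winning}.
\]
For $x=0$ both sides hold, as $s(0,B)$ leads to $q_0(0,0)$ in one step. Let $x>0$. The transition to $q_0$ now leads to $q_0(Rx,0)$, which is not accepted because $Rx\neq 0$ and no transition leaves $q_0$. Hence $s(Rx,B)$ is accepted if and only if $g_{s,w}(R(x-w),0)$ is accepted for some move $(s,w)$ with $w\leq x$. For each such move,
\begin{align*}
&g_{s,w}(R(x-w),0)\text{ is accepted}\\
&\quad\Longleftrightarrow\ \bar s_i(B,R(x-w))\text{ is accepted for all }i
&&\text{by Lemma~\ref{lemma:copy},}\\
&\quad\Longleftrightarrow\ s_i(R(x-w),B)\text{ is accepted for all }i
&&\text{by~\eqref{eq:mirror},}\\
&\quad\Longleftrightarrow\ s'(x-w)\text{ is winning for all }s'\in T(s,w)
&&\text{by induction, as }w\geq 1.
\end{align*}
This is the recursion for winning positions, so the induction is complete. In particular, $s_*(c)$ is winning if and only if $s_*(Rc,B)\to^* q_0(0,0)$.
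\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Storing a value as a repeated digit turns additive branching into copying, at the cost of one loop per branch. This gives EXPTIME-completeness of reachability in $d$-\bobr{} for all $d\geq 2$. The longer route of~\cite{MP19} also yields hardness for one-counter systems with doubling and halving, a by-product that we bypass and do not reprove.

Our loop needs both counters, since it empties one while filling the other. Mazowiecki and Pilipczuk showed that a succinct $1$-\bobr{} cannot even double its counter~\cite[Section~5]{MP19}, so there is little hope of running such a loop in dimension~$1$. To our knowledge, their question about the exact complexity of that case remains open.

\end{document}
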